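\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, hyperref}
\allowdisplaybreaks[4]

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\E{\mathcal E}
\def\ZZ{\mathcal Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Simultaneous supercongruences of high order]{Simultaneous supercongruences of high order\\ and two conjectures of Z.-W. Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the order of a system of supercongruences for all primes outside a set of arbitrarily small density. For example, the Ap\'ery numbers satisfy $A_p\equiv5$ and $A_{p-1}\equiv1\pmod{p^3}$ for every prime $p>3$, and we prove that the primes with
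$$
A_p\equiv 5\pmod{p^m}\quad\text{and}\quad A_{p-1}\equiv1\pmod{p^m}
$$
have upper density $O(m^{-1/6}\log m)$. Similar bounds hold for binomial coefficients, truncated hypergeometric series and coefficients of $G$-functions. We also prove two conjectures of Z.-W. Sun on integer-valued polynomials.
\end{abstract}
\maketitle

\section{Introduction}

The Ap\'ery numbers
$$
A_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2\qquad(n=0,1,2,\ldots)
$$
are a standard source of supercongruences. For primes $p>3$ and integers $n\geq1$, Gessel \cite{Ge} and Beukers \cite{Be} showed respectively that
\begin{equation}\label{GB}
A_{np}\equiv A_n\pmod{p^3}\quad\text{and}\quad A_{np-1}\equiv A_{n-1}\pmod{p^3}.
\end{equation}
Wang and Sun \cite{WS} determined $A_0+\cdots+A_{p-1}$ modulo $p^2$. Using the local-global theorem of \cite{PTW}, they also raised the modulus of some congruences for truncated hypergeometric series from $p^2$ to $p^3$.

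Such results lead one to ask how far a modulus can be raised. One expects a supercongruence to stop at the same exponent for almost all primes, but upper bounds for the exponent are hard to prove. Take $n=1$ in \eqref{GB}. For $p>7$, each of the two congruences holds modulo $p^4$ exactly when $p$ divides the Bernoulli number $B_{p-3}$ (see \cite[Lemma 4.1]{ZHS}). Only recently did Bachmann \cite{Ba}, following a method of Matsusaka \cite{Ma}, prove that this fails for infinitely many $p$. By \cite{NW} it fails for more than a quarter of the primes. These results allow both congruences to hold modulo every fixed power of $p$ for most primes. Our first theorem rules this out. Densities are taken relative to the set of all primes.

\begin{theorem}\label{thA}
There is an absolute constant $C$ such that, for any integer $m\geq2$ and any $f,g\in\Q[X]$, the primes $p$ with
$$
A_p\equiv f(p)\pmod{p^m}\quad\text{and}\quad A_{p-1}\equiv g(p)\pmod{p^m}
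$$
have upper density at most $Cm^{-1/6}\log m$.
\end{theorem}

\begin{remark}
Let $\omega(p)$ tend to infinity, however slowly. By Theorem \ref{thA}, the exponent of $p$ in $\gcd(A_p-5,\,A_{p-1}-1)$ is smaller than $\omega(p)$ for a set of primes of density one.
\end{remark}

Theorem \ref{thA} comes from a general result on recurrences. We say that a sequence $(x_n)_{n\geq n_0}$ of rational numbers has \emph{exponential height} if the numbers $x_{n_0},\ldots,x_N$ have absolute values $e^{O(N)}$ and a common denominator $e^{O(N)}$. Consider a recurrence
\begin{equation}\label{system}
q(n)U_{n+1}=B(n)U_n\qquad(n\geq n_0\geq1)
\end{equation}
for column vectors $U_n\in\Q^r$, where $q\in\Z[X]$, $B\in M_r(\Z[X])$ and $q(n)\det B(n)\neq0$ for $n\geq n_0$. Let $Z_n$ be its matrix solution with $Z_{n_0}=I$. We call \eqref{system} a \emph{$G$-system} if all roots of $q$ are rational and the entries of $Z_n$ and $Z_n^{-1}$ have exponential height. As we shall see in Section 4, the coefficients of any $G$-function in $\Q[[t]]$ satisfy such a system. Two sequences $u_n,v_n$ are called \emph{algebraically independent} if no nonzero polynomial $F$ over $\Q$ satisfies $F(n,u_n,v_n)=0$ for all large $n$.

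Here is our main theorem.

\begin{theorem}\label{thG}
Let $U_n\in\Q^r$ be a solution of a $G$-system, and suppose that two of its coordinates are algebraically independent. There is a constant $C$ such that, for any integer $m\geq2$ and any $R\in\Q[X]^r$, the primes $p$ with
\begin{equation}\label{hyp}
U_p\equiv R(p)\pmod{p^m}
\end{equation}
have upper density at most $Cm^{-1/(2r+2)}\log m$.
\end{theorem}

\begin{remark}
This falls short of the expected truth in two ways. We do not obtain density zero for any fixed $m$. We also need all the coordinates in \eqref{hyp}, so we cannot treat a single congruence such as $A_p\equiv5\pmod{p^m}$.
\end{remark}

The last part of the paper concerns the polynomials
$$
S_k^{(m)}(x)=\sum_{j=0}^k\binom{-x}j^m\binom{x-1}{k-j}^m.
$$
Wang and Sun \cite{WS} proved several of the congruences that Sun \cite[Conjectures 35 and 36]{Sun} had proposed for them, but left open two integrality statements. We settle both.

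\begin{theorem}\label{thS}
For all positive integers $l,m,n$ and $\varepsilon\in\{\pm1\}$, the polynomials
\begin{equation}\label{sun1}
\frac1n\sum_{k=0}^{n-1}\varepsilon^k(2k+1)^{2l-1}S_k^{(m)}(x)
\end{equation}
and
\begin{equation}\label{sun2}
\frac{(2l-1)!!}{n^2}\sum_{k=0}^{n-1}(2k+1)^{2l-1}S_k^{(2)}(x)
\end{equation}
take integer values at all integers $x$.
\end{theorem}

\begin{remark}
Guo \cite{Guo} studied the case $m=2$. He proved the assertion on \eqref{sun2} for $l=1$, by means of an identity which also gives the assertion on \eqref{sun1} for $m=2$.
\end{remark}

Let us outline the proof of Theorem \ref{thG}. Siegel's lemma gives a polynomial of small degree and height that vanishes at many points $(n,U_n)$. The recurrence turns \eqref{hyp} into a congruence for each $U_{p+j}$. If there are many such primes $p$, the polynomial must vanish to order $m$ along many curves, and a zero estimate forbids this. The use of a whole range of primes to divide one integer is also central in \cite{Ba,Ma}, and Perelli and Zannier \cite{PZ} combined it with an auxiliary polynomial in their work on sequences periodic modulo primes. Our zero estimate is a difference analogue of Shidlovskii's lemma, and the denominator bound in Lemma \ref{den} is of a kind familiar from the same theory (cf. \cite{Sh}).

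Theorems \ref{thG} and \ref{thA} are proved in Sections 2 and 3. Section 4 contains further applications of Theorem \ref{thG}. Section 5, which is independent of the others, contains the proof of Theorem \ref{thS}.

\section{Proof of Theorem \ref{thG}}

We adjoin to $U_n$ and to $R$ a zeroth coordinate equal to $1$, and replace $B$ by $\operatorname{diag}(q,B)$. This gives a $G$-system of size $r+1$. We may suppose that the coordinates $u_n,v_n$ with indices $1,2$ are algebraically independent. Let $d\geq1$ bound the degrees of the entries of $B$, and put $b=\deg\det B$. In this section, implied constants depend only on the system and on the sequence $U_n$.

For $j\geq0$ set
$$
B_j(X)=B(X+j-1)\cdots B(X+1)B(X),\qquad q_j(X)=\prod_{i=0}^{j-1}q(X+i),
$$
so that
\begin{equation}\label{iterate}
B_j(n)U_n=q_j(n)U_{n+j}\qquad(n\geq n_0).
\end{equation}
We begin with two estimates. A polynomial is integer-valued if it maps $\Z$ into $\Z$.

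\begin{lemma}\label{den}
Let $K\geq1$ and $m\geq2$ be integers. There is a positive integer $\Lambda\leq e^{O(K\log m)}$ with the following property. If $\Phi$ is integer-valued of degree at most $K$, then $\Lambda$ is a common denominator for the coefficients of $1,X,\ldots,X^m$ in $\Phi$. Moreover, all coefficients of $\Phi$ are $p$-integral for primes $p>K$.
\end{lemma}

\begin{proof}
The polynomial $\Phi$ is an integral combination of $1$ and
$$
\binom Xk=\frac Xk\prod_{n=1}^{k-1}\Big(\frac Xn-1\Big)\qquad(1\leq k\leq K).
$$
So its coefficient of $X^i$ is an integral combination of the numbers $1/(n_1\cdots n_i)$ with distinct $n_1,\ldots,n_i\in\{1,\ldots,K\}$. This proves the last claim. For $i\leq m$, the exponent of a prime $\ell$ in $n_1\cdots n_i$ is at most $\sum_{e\geq1}\min\{m,\lfloor K/\ell^e\rfloor\}$. This is the exponent of $\ell$ in
$$
\Lambda=\prod_{h=1}^m\lcm(1,\ldots,\lfloor K/h\rfloor),
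$$
and Chebyshev's estimate gives $\log\Lambda=O(K\log m)$.
\end{proof}

\begin{lemma}\label{height}
For each $j\geq0$ there is a positive integer $g_j$ such that the entries of $B_j(X)/g_j$ are integer-valued and are bounded by $e^{O(j)}$ on the circle $|X|=1$.
\end{lemma}

\begin{proof}
Take $g_0=1$, and let $j\geq1$. Write $q(X)=q^*\prod_h(X+\beta_h)$ with $q^*\in\Z$ and $\beta_h\in\Q$. For $n_0\leq n\leq n_0+dj$ we have
$$
\frac{B_j(n)}{j!^{\deg q}}=(q^*)^j\prod_h\binom{n+\beta_h+j-1}{j}\cdot Z_{n+j}Z_n^{-1}.
$$
If a rational number $\beta$ has denominator $w$, then $w^{2j}\binom\beta j\in\Z$. Hence these $dj+1$ matrices have entries of size $e^{O(j)}$, with a common denominator $e^{O(j)}$. Let $g_j$ be the greatest common divisor of all the entries of the $dj+1$ integer matrices $B_j(n)$. Then the matrices $B_j(n)/g_j$ have integer entries of size $e^{O(j)}$. Since $\deg B_j\leq dj$, Newton's interpolation formula writes each entry of $B_j(X)/g_j$ as $\sum_{k\leq dj}a_k\binom{X-n_0}k$ with integers $a_k$ of size $e^{O(j)}$. Finally, $|\binom{X-n_0}k|\leq2^{n_0+k}$ when $|X|=1$.
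\end{proof}

Now fix $m$ and $R$, and let $S$ be the set of primes satisfying \eqref{hyp}. We may assume that $S$ is infinite. Enlarging $C$, we may also assume that $m$ is large in terms of the system. Let $L$ be the largest integer with
\begin{equation}\label{L}
4L(L+1)^r\leq m,
\end{equation}
so that $L$ is large and $L\gg m^{1/(r+1)}$. Choose a positive integer $c$ for which $W=cR$ has coordinates in $\Z[X]$. For all large $p\in S$, the vector $U_p$ is $p$-integral and
\begin{equation}\label{W}
W(p)\equiv cU_p\pmod{p^m}.
\end{equation}

Let $\E$ be the $\Q[X]$-module of polynomials $F(X,Y)$ that are homogeneous of degree $L$ in $Y=(Y_0,\ldots,Y_r)$. It is free of rank at most $\rho_0=(L+1)^r$. For $F\in\E$ and $j\geq0$ define
\begin{align*}
F_j(X)&=F\big(X+j,\,B_j(X)W(X)\big)\in\Q[X],\\
(\sigma F)(X,Y)&=F\big(X+1,\,B(X)Y\big),\\
(\tau F)(X,Y)&=F\big(X-1,\,\adj B(X-1)\,Y\big),
\end{align*}
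where $\adj$ denotes the adjugate matrix. Directly from the definitions,
\begin{equation}\label{shift}
(\sigma F)_j=F_{j+1},\qquad(\tau F)_{j+1}=\det B(X+j)^LF_j,\qquad(aF)_j=a(X+j)F_j
\end{equation}
for $a\in\Q[X]$. Write $\ord$ for the order of vanishing at $X=0$, and put
$$
\ZZ=\{F\in\E:\ \ord F_j\geq m/2\ \text{ for all large }j\}.
$$
By \eqref{shift}, $\ZZ$ is a submodule of $\E$ and $\tau\ZZ\subseteq\ZZ$. The next two lemmas form our zero estimate.

\begin{lemma}\label{relation}
If $F\in\ZZ$, then $F(n,U_n)=0$ for all $n\geq n_0$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be a finite set of generators of $\ZZ$ with integer coefficients. Suppose that $G(n_1,U_{n_1})\neq0$ for some $G\in\mathcal G$ and $n_1\geq n_0$. Fix $j$ such that $\ord G_j\geq m/2$ for all $G\in\mathcal G$, and then take a sufficiently large $p\in S$. Let $v_p$ be the $p$-adic valuation, and put
$$
\nu(n)=\min_{G\in\mathcal G}v_p\big(G(n,U_n)\big).
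$$
Then $\nu(n_1)=0$. Each $\tau G$ is a $\Q[X]$-combination of the elements of $\mathcal G$, and the coefficients are $p$-integral because $p$ is large. Also
$$
(\tau G)(n+1,U_{n+1})=\Big(\frac{\det B(n)}{q(n)}\Big)^LG(n,U_n).
$$
It follows that $\nu(n+1)\leq\nu(n)+L\,v_p(\det B(n))$. At most $2b$ integers $n\in[n_0,2p)$ are roots of $\det B$ modulo $p$, and $0<|\det B(n)|<p^{b+1}$ for each of them. Therefore
$$
\nu(p+j)\leq2b^2L.
$$
Since $q$ divides $\det B$ in $\Z[X]$, the same count gives $v_p(q_j(p))\leq2b^2$.

On the other hand, $G_j\in\Z[X]$ for $G\in\mathcal G$, and so $v_p(G_j(p))\geq m/2$. By \eqref{iterate} and \eqref{W},
$$
G_j(p)\equiv\big(c\,q_j(p)\big)^LG(p+j,U_{p+j})\pmod{p^m}.
$$
Hence $m/2\leq2b^2L+\nu(p+j)\leq4b^2L$. As $L$ is large, this contradicts \eqref{L}.
\end{proof}

\begin{lemma}\label{zero}
Let $P\in\E$ be nonzero, of degree at most $D$ in $X$. Let $J\geq\rho_0$ be an integer with
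\begin{equation}\label{count}
\rho_0(D+\rho_0dL)\leq\frac m2(J-\rho_0+1).
\end{equation}
If $\ord P_j\geq m$ for $0\leq j\leq J$, then $P\in\ZZ$.
\end{lemma}

\begin{proof}
Let $\rho\leq\rho_0$ be maximal such that $P,\sigma P,\ldots,\sigma^{\rho-1}P$ are linearly independent over $\Q(X)$. Their $\Q(X)$-span contains $\sigma^iP$ for every $i\geq0$. Its intersection $\mathcal N$ with $\E$ is a free $\Q[X]$-module, say with basis $G^{(1)},\ldots,G^{(\rho)}$. Write
$$
\sigma^iP=\sum_{k=1}^\rho a_{ik}(X)G^{(k)}\qquad(0\leq i<\rho),
$$
and put $\Delta=\det(a_{ik})\neq0$. The polynomial $\Delta$ divides every maximal minor of the matrix expressing these $\sigma^iP$ in the monomial basis of $\E$. As $\deg_X\sigma^iP\leq D+idL$, we get $\deg\Delta\leq\rho_0(D+\rho_0dL)$. By \eqref{count} there is an integer $j\in[0,J-\rho_0]$ with $\ord\Delta(X+j)\leq m/2$.

For this $j$, \eqref{shift} gives
$$
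P_{j+i}=\sum_{k=1}^\rho a_{ik}(X+j)G^{(k)}_j\qquad(0\leq i<\rho).
$$
The left-hand sides have order at least $m$. By Cramer's rule, so has each $\Delta(X+j)G^{(k)}_j$. Thus $\ord G_j\geq m/2$ for every $G\in\mathcal N$. Taking $G=\sigma^iP$, we find that $\ord P_{j+i}\geq m/2$ for all $i\geq0$.
\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{thG}}. Let $x$ be an integer that is large in terms of $m$ and $R$, and set
$$
D=\lceil xL^{-1/2}\rceil,\qquad J=\lfloor xL^{-3/2}\rfloor.
$$
We look for a nonzero polynomial
$$
P(X,Y)=\sum_{k=0}^{D-1}\ \sum_{s+t\leq L}c_{k,s,t}\binom XkY_0^{L-s-t}Y_1^sY_2^t\qquad(c_{k,s,t}\in\Z)
$$
such that
\begin{equation}\label{vanish}
P(n,U_n)=0\qquad(x<n\leq3x).
\end{equation}
These are $2x$ linear equations in at least $xL^{3/2}/2$ unknowns. After denominators are cleared, their coefficients are integers of size $e^{O(Lx)}$. Siegel's lemma provides a nonzero solution with
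$$
\log\max|c_{k,s,t}|\ll\frac{2x}{xL^{3/2}/2-2x}\cdot Lx\ll\frac x{\sqrt L}.
$$

Since $u_n$ and $v_n$ are algebraically independent, Lemma \ref{relation} shows that $P\notin\ZZ$. As $x\to\infty$ we have $\rho_0D/J\to\rho_0L\leq m/4$, so \eqref{count} holds. By Lemma \ref{zero}, there is some $j\leq J$ for which $i=\ord P_j$ is smaller than $m$. Put
$$
\Phi(X)=g_j^{-L}P_j(X)=P\big(X+j,\ g_j^{-1}B_j(X)W(X)\big),
$$
and let $\phi\neq0$ be its coefficient of $X^i$.

By Lemma \ref{height}, $\Phi$ is integer-valued. Its degree is at most
$$
D+L(dJ+\deg W)\leq K:=\lfloor(d+2)xL^{-1/2}\rfloor<x.
$$
On the circle $|X|=1$ we have $|\binom{X+j}k|\leq2^{J+D}$ for $k<D$, so Lemma \ref{height} gives $|\Phi(X)|\leq e^{O(x/\sqrt L)}$ there. (The contribution of $W$ does not grow with $x$.) By Cauchy's inequality and Lemma \ref{den}, $\Lambda\phi$ is a nonzero integer with
\begin{equation}\label{size}
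\log|\Lambda\phi|\ll\frac{x\log m}{\sqrt L}.
\end{equation}

Let $p\in S$ with $x<p\leq2x$. The polynomial $P(p+j,Y)$ has integer coefficients, and the matrix $g_j^{-1}B_j(p)$ has integer entries. So \eqref{W}, \eqref{iterate} and \eqref{vanish} yield
$$
\Phi(p)\equiv\Big(\frac{c\,q_j(p)}{g_j}\Big)^LP(p+j,U_{p+j})=0\pmod{p^m}.
$$
Since $p>K$, the coefficients of $\Phi$ are $p$-integral, and hence $\Phi(p)\equiv\phi p^i\pmod{p^{i+1}}$. As $i<m$, we conclude that $p$ divides $\Lambda\phi$. Now \eqref{size} gives
$$
\sum_{\substack{x<p\leq2x\\ p\in S}}\log p\ll\frac{x\log m}{\sqrt L}
$$
for all large $x$. Summing over dyadic intervals, we see that $S$ has upper density $O(L^{-1/2}\log m)$. Since $L\gg m^{1/(r+1)}$, the theorem follows.\qed

\section{Proof of Theorem \ref{thA}}

We use the following facts from Ap\'ery's work on $\zeta(3)$.

\begin{lemma}[see \cite{vdP}]\label{apery}
The numbers $A_n$ satisfy
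\begin{equation}\label{rec}
(n+1)^3A_{n+1}=(34n^3+51n^2+27n+5)A_n-n^3A_{n-1},
\end{equation}
and $A_n\sim c_0\lambda^nn^{-3/2}$ with $\lambda=17+12\sqrt2$ and $c_0>0$. The solution $A_n'$ of \eqref{rec} with $A_0'=0$ and $A_1'=6$ satisfies $A_n'=O(A_n)$,
$$
2\lcm(1,\ldots,n)^3A_n'\in\Z\quad\text{and}\quad A_n'A_{n-1}-A_{n-1}'A_n=\frac6{n^3}.
$$
\end{lemma}

\begin{lemma}\label{indep}
The sequences $A_n$ and $A_{n-1}$ are algebraically independent.
\end{lemma}

\begin{proof}
Suppose that $F(n,A_n,A_{n-1})=0$ for all large $n$, where $F\neq0$ has integer coefficients. After dividing by a power of $X$, we may assume that $G(Y_1,Y_2)=F(0,Y_1,Y_2)$ is nonzero. Fix $n\geq1$. For every large prime $p$, \eqref{GB} gives
$$
G(A_n,A_{n-1})\equiv F(np,A_{np},A_{np-1})=0\pmod p.
$$
Thus $G(A_n,A_{n-1})=0$ for all $n\geq1$.

Let $G^*$ be the homogeneous part of $G$ of highest degree. Then
$$
G^*(A_n/A_{n-1},1)=O(1/A_{n-1}).
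$$
The polynomial $G^*(Y,1)$ is nonzero and $A_n/A_{n-1}\to\lambda$, so $A_n/A_{n-1}=\lambda+O(\theta^n)$ for some $\theta<1$. Hence $A_n/\lambda^n$ tends to a nonzero limit, contrary to Lemma \ref{apery}.
\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{thA}}. By \eqref{rec}, the vector $U_n=(A_n,A_{n-1})^T$ satisfies a system \eqref{system} with $n_0=1$, $q=(X+1)^3$ and $\det B=X^3(X+1)^3$. By Lemma \ref{apery}, the matrix solution
$$
\begin{pmatrix}A_n&A_n'\\ A_{n-1}&A_{n-1}'\end{pmatrix}
$$
and its inverse have entries of exponential height. So this is a $G$-system. In view of Lemma \ref{indep}, Theorem \ref{thG} applies with $r=2$.\qed

\section{Applications of Theorem \ref{thG}}

Let $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$. For rational numbers $\alpha_i,\beta_i\notin\{0,-1,-2,\ldots\}$ and $z\neq0$, put
$$
t_k=\frac{(\alpha_0)_k\cdots(\alpha_s)_k}{(\beta_1)_k\cdots(\beta_s)_k}\cdot\frac{z^k}{k!},\qquad
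T_n=\sum_{k=0}^{n-1}t_k={}_{s+1}F_s\bigg[\begin{matrix}\alpha_0&\alpha_1&\cdots&\alpha_s\\ &\beta_1&\cdots&\beta_s\end{matrix}\bigg|\ z\bigg]_{n-1}.
$$
Let $\varrho\in\Q(X)$ be given by $\varrho(k)=t_{k+1}/t_k$. We call the series \emph{nondegenerate} if the following two conditions hold. First, the multisets $\{\alpha_0,\ldots,\alpha_s\}$ and $\{1,\beta_1,\ldots,\beta_s\}$ are different modulo $\Z$. Second, the series does not telescope, that is, $\varrho(X)y(X+1)-y(X)=1$ has no solution $y\in\Q(X)$.

Recall that $\sum_{n\geq0}u_nt^n\in\Q[[t]]$ is a \emph{$G$-function} if $u_n$ has exponential height and satisfies a linear recurrence with polynomial coefficients.

\begin{theorem}\label{appl}
Let $m\geq2$ and $f,g,f_0,f_1,\ldots\in\Q[X]$. The implied constants below are independent of $m$ and of these polynomials.

{\rm(i)} The primes $p$ with
$$
\binom{2p}p\equiv f(p)\pmod{p^m}\quad\text{and}\quad\binom{3p}p\equiv g(p)\pmod{p^m}
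$$
have upper density $O(m^{-1/6}\log m)$.

{\rm(ii)} For a nondegenerate hypergeometric series, the primes $p$ with
$$
T_p\equiv f(p)\pmod{p^m}\quad\text{and}\quad T_{p+1}\equiv g(p)\pmod{p^m}
$$
have upper density $O(m^{-1/6}\log m)$.

{\rm(iii)} Let $\sum_{n\geq0}u_nt^n$ be a $G$-function whose coefficients satisfy a linear recurrence of order $r$ over $\Q[n]$. Suppose that two of the sequences $u_n,\ldots,u_{n+r-1}$ are algebraically independent. Then the primes $p$ with
$$
u_{p+i}\equiv f_i(p)\pmod{p^m}\qquad(0\leq i<r)
$$
have upper density $O(m^{-\kappa})$, where $\kappa>0$ depends only on the $G$-function.
\end{theorem}

\begin{remark}
Part (ii) covers the series
$$
{}_4F_3\bigg[\begin{matrix}\alpha&1+\frac\alpha2&\alpha&\alpha\\ &\frac\alpha2&1&1\end{matrix}\bigg|-1\bigg]
$$
of \cite[Theorem 1.3]{WS} for every $\alpha\in\Q\setminus\Z$. Indeed, by Gosper's algorithm, telescoping would require a polynomial $y$ with $-(X+\alpha)^3y(X+1)-X^3y(X)=2X+\alpha$, and the degrees do not allow this.
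\end{remark}

We need two known results.

\begin{lemma}[Siegel \cite{Si}]\label{siegel}
If $\alpha,\beta\in\Q\setminus\{0,-1,-2,\ldots\}$, then the sequence $(\alpha)_n/(\beta)_n$ has exponential height.
\end{lemma}

The next lemma collects results of Andr\'e, the Chudnovskys and Katz on the class of differential operators known as $G$-operators.

\begin{lemma}[{see \cite[Section 3]{An}}]\label{Gop}
A nonzero operator of least order in $\Q[t,d/dt]$ that annihilates a $G$-function is a $G$-operator. Products of $G$-operators are $G$-operators. A $G$-operator has only regular singularities on $\mathbb P^1$, with rational exponents, and its solutions in $\Q[[t]]$ are $G$-functions.
\end{lemma}

\medskip
\noindent{\it Proof of Theorem \ref{appl}}. (i) By Lemma \ref{siegel}, the vector $U_n=(\binom{2n}n,\binom{3n}n)^T$ solves a diagonal $G$-system. Distinct monomials in its coordinates have distinct exponential growth rates $4^a(27/4)^{a'}$. So the coordinates are algebraically independent, and Theorem \ref{thG} applies with $r=2$.

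(ii) The vector $U_n=(T_n,t_n)^T$ satisfies $T_{n+1}=T_n+t_n$ and $t_{n+1}=\varrho(n)t_n$. A second solution is $(1,0)^T$, so this is a $G$-system by Lemma \ref{siegel}. As $t_p=T_{p+1}-T_p$, it remains to prove that $t_n$ and $T_n$ are algebraically independent.

Let $I$ be the ideal of all $F\in\Q(X)[V,Y]$ with $F(n,t_n,T_n)=0$ for large $n$. It is stable under the automorphism
$$
\varphi:\ (X,V,Y)\longmapsto(X+1,\ \varrho(X)V,\ Y+V).
$$
Suppose that $I\cap\Q(X)[V]$ is nonzero, with monic generator $F$ of degree $k\geq1$. Then $\varphi F=\varrho^kF$. The constant term $a$ of $F$ is nonzero because $t_n\neq0$, and so $\varrho^k=a(X+1)/a(X)$. Thus $\varrho$ has as many zeros as poles in each class modulo $\Z$, contrary to the first nondegeneracy condition.

Consequently, if $I\neq0$, then $I$ generates a nonzero proper ideal of $\Q(X,V)[Y]$. Its monic generator $Y^k+aY^{k-1}+\cdots$ is fixed by $\varphi$, whence $a-\varphi a=kV$. Let $a_1(X)$ be the coefficient of $V$ in the Laurent expansion of $a$ at $V=0$. Then $y=-a_1/k$ satisfies $\varrho(X)y(X+1)-y(X)=1$, contrary to the second condition. Hence $I=0$.

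(iii) By Lemma \ref{Gop}, the $G$-function is annihilated by a $G$-operator of the form
$$
\mathcal L=\sum_{i=0}^{s}t^ia_i\Big(t\frac d{dt}\Big)\qquad(a_i\in\Z[X],\ a_0a_s\neq0).
$$
Multiplying on the left by a power of $1-t$, we may assume that $s\geq r$. The points $0$ and $\infty$ are at worst regular singularities with rational exponents, so $a_0$ and $a_s$ have the same degree and only rational roots. The sequence $u_n$ satisfies
\begin{equation}\label{Grec}
\sum_{i=0}^sa_i(n+s-i)u_{n+s-i}=0.
\end{equation}
Fix a large $n_0$. If $w_n$ is any rational solution of \eqref{Grec} for $n\geq n_0$, then $\mathcal L$ maps $\sum_{n\geq n_0}w_nt^n$ to a polynomial. This series is therefore annihilated by a $G$-operator $(d/dt)^k\mathcal L$, and so $w_n$ has exponential height. The Casorati determinant of \eqref{Grec} has consecutive quotients $\pm a_s(n)/a_0(n+s)$, so its reciprocal has exponential height by Lemma \ref{siegel}. It follows that, for every integer $h\geq0$, the vector
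$$
U_n=n^h(u_n,\ldots,u_{n+s-1})^T
$$
solves a $G$-system. Two of its coordinates are algebraically independent.

The recurrence of order $r$ gives $U_n=M(n)(u_n,\ldots,u_{n+r-1})^T$ for large $n$, where $M$ is a matrix over $\Q(X)$. Choose $h$ so that $M$ has no pole at $0$. Let $R$ be the Taylor polynomial of $M\cdot(f_0,\ldots,f_{r-1})^T$ at $0$ up to degree $m-1$. For large $p$, the congruences in (iii) imply \eqref{hyp}, and Theorem \ref{thG} completes the proof.\qed

\section{Proof of Theorem \ref{thS}}

For $s\geq0$ put
$$
\Pi_s(k)=\binom ks\binom{k+s}s=\binom{2s}s\binom{k+s}{2s}.
$$
We shall show that $(-1)^kS_k^{(m)}(x)$ is an integral combination of the $\Pi_s(k)$. This is an analogue of Schmidt's problem, which Zudilin \cite{Zu} solved. Such expansions were applied to Sun's divisibility conjectures by Guo and Zeng \cite{GZ} and by Guo \cite{Guo}.

\begin{lemma}\label{product}
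For integers $i,j\geq0$, the following identity holds in $\Q[a,b]$:
$$
\binom ai\binom bi\binom aj\binom bj=\sum_{s=\max\{i,j\}}^{i+j}\binom si\binom sj\binom{a+b-s}{i+j-s}\binom as\binom bs.
$$
\end{lemma}

\begin{proof}
Assume that $i\geq j$. The right-hand side is
$$
\binom ij\binom{a+b-i}j\binom ai\binom bi\,{}_3F_2\bigg[\begin{matrix}-j&i-a&i-b\\ &i-j+1&i-a-b\end{matrix}\bigg|\ 1\bigg].
$$
By the Pfaff--Saalsch\"utz formula \cite[Theorem 2.2.6]{AAR}, the ${}_3F_2$ equals
$$
\frac{(a-j+1)_j(b-j+1)_j}{(i-j+1)_j(a+b-i-j+1)_j}=\frac{\binom aj\binom bj}{\binom ij\binom{a+b-i}j}.
$$
This gives the left-hand side.
\end{proof}

\begin{lemma}\label{schmidt}
For $x\in\Z$ and $m\geq1$, there are integers $\gamma_0,\gamma_1,\ldots$ such that
$$
S_k^{(m)}(x)=(-1)^k\sum_{s=0}^k\gamma_s\Pi_s(k)\qquad(k\geq0).
$$
\end{lemma}

\begin{proof}
Put $e_i(a)=\binom ai\binom{-x-a}i$. For integers $a\geq0$, the Chu--Vandermonde identity gives $\binom{-x}a=\sum_{i=0}^ae_i(a)$. Applying Lemma \ref{product} repeatedly with $b=-x-a$, we obtain integers $c_i$, independent of $a$, such that
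$$
\binom{-x}a^m=\binom{-x}a\sum_{i=0}^ac_ie_i(a)=\sum_{i=0}^ac_i\frac{(-1)^{a-i}(x)_{a+i}}{(a-i)!\,i!^2}.
$$
Hence
$$
\sum_{a\geq0}\binom{-x}a^mt^a=\sum_{i\geq0}c_i\frac{(x)_{2i}}{i!^2}\cdot\frac{t^i}{(1+t)^{x+2i}}.
$$
The same holds for $1-x$, with other integers $c_j'$. When $i+j=s$ we have
$$
\frac{(x)_{2i}(1-x)_{2j}}{i!^2j!^2}=\frac{(x-2j)_{2s}}{i!^2j!^2}=\binom{2s}s\binom si^2\binom{x+2i-1}{2s}.
$$
The coefficient of $t^k$ in $t^s(1+t)^{-2s-1}$ is $(-1)^{k-s}\binom{k+s}{2s}$. Multiplying the two generating functions, we get the lemma with
\[
\gamma_s=(-1)^s\sum_{i=0}^sc_ic_{s-i}'\binom si^2\binom{x+2i-1}{2s}.\qedhere
\]
\end{proof}

For $m=2$ we also use an identity of Guo.

\begin{lemma}[{\cite[(2.1)]{Guo}}]\label{guo}
For $k\geq0$ we have
$$
S_k^{(2)}(x)=\sum_{s=0}^k\binom{2s}s\binom{x+s-1}{2s}\Pi_s(k).
$$
\end{lemma}

\medskip
\noindent{\it Proof of Theorem \ref{thS}}. Let $x\in\Z$. From $(k-s)(k+s+1)\Pi_s(k)=(s+1)^2\Pi_{s+1}(k)$ we get
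$$
(2k+1)^2\Pi_s(k)=4(s+1)^2\Pi_{s+1}(k)+(2s+1)^2\Pi_s(k).
$$
So there are integers $w_{s,i}$, independent of $k$, with
\begin{equation}\label{power}
(2k+1)^{2l-2}\Pi_s(k)=\sum_{i=0}^{l-1}4^iw_{s,i}\Pi_{s+i}(k).
\end{equation}
Induction on $n$ gives the well-known sums
\begin{align}
\sum_{k=0}^{n-1}(2k+1)\Pi_s(k)&=n\binom n{s+1}\binom{n+s}s=\frac{n^2}{s+1}\binom{n-1}s\binom{n+s}s,\label{plus}\\
\sum_{k=0}^{n-1}(-1)^k(2k+1)\Pi_s(k)&=(-1)^{n-1}n\binom{n-1}s\binom{n+s}s.\label{minus}
\end{align}
Both are multiples of $n$. Together with Lemma \ref{schmidt} and \eqref{power}, this shows that \eqref{sun1} is an integer.

We turn to \eqref{sun2}. By Lemma \ref{guo}, \eqref{power} and \eqref{plus}, it is enough to prove that
\begin{equation}\label{last}
2^i(2i+1)!!\binom{2s}s\equiv0\pmod{s+i+1}
\end{equation}
for $s\geq0$ and $0\leq i<l$, because $(2i+1)!!$ divides $(2l-1)!!$. The Catalan numbers are integers, so
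$$
2^i\binom{2s}s\prod_{h=0}^{i-1}(2s+2h+1)=(s+1)_i\binom{2s+2i}{s+i}\equiv0\pmod{s+i+1}.
$$
Modulo $s+i+1$ we have $2s+2h+1\equiv-(2(i-h)+1)$. The product over $h$ is therefore congruent to $(-1)^i(2i+1)!!$, and \eqref{last} follows.\qed

\end{document}
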